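\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
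\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ramification data and crystalline cohomology]{When do the ramification data determine\\ the crystalline cohomology of a cover?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ a perfect field of characteristic~$p$. Garnek proved that if $G$ has a cyclic $p$-Sylow subgroup, then the crystalline cohomology of a curve with an action of $G$ is determined, as a $W(k)[G]$-module, by the genus and the ramification data. We find all groups with this property: they are exactly the groups whose $p$-Sylow subgroups are cyclic or dihedral. The answer for the de Rham cohomology is the same. In the positive direction it is enough to impose the condition on the wild inertia groups. The proofs rest on the Tate cohomology of the Witt vectors of $k[[t]]$.
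\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a perfect field of characteristic $p>0$, let $W := W(k)$ and let $G$ be a finite group. By a \emph{$G$-curve} we mean a smooth, projective, geometrically connected curve $X$ over $k$ with a faithful action of $G$. If $p \nmid |G|$, the Chevalley--Weil formula expresses the cohomology of $X$ through its genus and its \emph{ramification data}. These consist of:
\begin{itemize}
\item the $G$-set of points $P \in X(\ol k)$ with a non-trivial stabilizer $G_P$,
\item the lower ramification groups $G_{P,i} \subset G_P$,
\item the fundamental characters $\theta_P$, by which $G_P$ acts on $\mm_P/\mm_P^2$.
\end{itemize}
For groups with a cyclic $p$-Sylow subgroup the same data still determine the $G$-structure of the cohomology. This was shown for $H^0(X, \Omega_X)$ by Bleher, Chinburg and Kontogeorgis \cite{BCK}, for $H^1_{dR}(X)$ by Garnek and Kontogeorgis \cite{GK}, and for the $W[G]$-module $H^1_{\cris}(X)$ by Garnek \cite[Theorem~1.1]{Gcris}.

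Less is known for other groups. For odd $p$, Garnek \cite{Gind} constructed covers with equal ramification data and different de Rham cohomologies, starting from a family of $(\ZZ/p)^2$-covers. For $p = 2$ the Klein four group behaves differently. The holomorphic differentials of its covers involve infinitely many indecomposable modules \cite{BC}, whereas the de Rham cohomology is given by the ramification data, at least under a global hypothesis on the cover \cite{Gii}.

Our main result settles the question for all finite groups. Throughout, \emph{dihedral} means a dihedral $2$-group of order at least $4$, so that the Klein four group is included.

\begin{Theorem} \label{thm:main}
Let $k$ be a perfect field of characteristic $p$ and let $G$ be a finite group. The following conditions are equivalent.
\begin{enumerate}
\item For every $G$-curve $X$ over $k$, the $W[G]$-module $H^1_{\cris}(X)$ is determined by the genus and the ramification data.
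\item For every $G$-curve $X$ over $k$, the $k[G]$-module $H^1_{dR}(X)$ is determined by the genus and the ramification data.
\item The $p$-Sylow subgroups of $G$ are cyclic or dihedral.
\end{enumerate}
\end{Theorem}

Thus in characteristic $2$ the conclusion of \cite[Theorem~1.1]{Gcris} holds for $A_4$, $S_4$, $A_7$ and for $\mathrm{PSL}_2(q)$, $\mathrm{PGL}_2(q)$ with $q$ odd. It fails for quaternion and semidihedral Sylow subgroups, although these are also of tame representation type. For odd $p$ the theorem is essentially contained in \cite{Gcris} and \cite{Gind}; for $p = 2$ both directions require new arguments. The implication (3)$\Rightarrow$(1) is a special case of the next result, which places no restriction on $G$.

\begin{Theorem} \label{thm:inertia}
Let $G$ be any finite group and let $X$ be a $G$-curve over $k$. Assume that for each $P \in X(\ol k)$ either $G_{P,1}$ is cyclic or dihedral, or $G_{P,2} = 1$. Then the $W[G]$-module $H^1_{\cris}(X)$ is determined by the genus and the ramification data.
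\end{Theorem}

The proof also gives formulas. Let $k$ be algebraically closed. Write $M \sim N$ if the lattices $M$ and $N$ are isomorphic up to projective summands, and let $\Omega$ be the Heller operator. Let $S \subset X(k)$ be a finite non-empty $G$-stable set containing the ramified points, and put $J_S := \Omega^{-1}(W[S]/W)$. Let $M_P$ be the crystalline cohomology of the Harbater--Katz--Gabber curve attached to the action of $G_P$ at $P$. For every $G$-curve one has
\begin{equation} \label{eqn:locglob}
H^1_{\cris}(X) \sim J_S \oplus J_S^{\vee} \oplus \bigoplus_{P \in S/G} \Ind^G_{G_P} M_P.
\end{equation}
Decompositions of this shape were predicted by Garnek, who proved them for the Hodge and de Rham cohomology of a class of $p$-group covers \cite{Gii}. For us \eqref{eqn:locglob} is a tool, and we include a short proof. The real problem is to understand the lattices $M_P$.

\begin{Theorem} \label{thm:formulas}
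Keep the above notation. Write $G_P = D \rtimes C$ with $D = G_{P,1}$, and let $\theta : G_P \to W^{\times}$ be the Teichm\"uller lift of $\theta_P$.
\begin{enumerate}
\item Let $D$ be cyclic of order $p^n$, acting with upper jumps $u_1 < \dots < u_n$, and put $u_0 := 1$. Let $D_j \subset D$ be the subgroup of order $p^{n+1-j}$ and let $\Lambda_j := \{ i : 1 \le i < u_j \} \setminus \{ pi : 1 \le i < u_{j-1} \}$. Then
\[
\Omega M_P \sim \bigoplus_{j=1}^n \bigoplus_{i \in \Lambda_j} \Ind^{G_P}_{D_j C} \theta^{\,|D_j| \cdot i}.
\]
\item Let $D$ be the Klein four group, acting with lower jumps $l_1 \le l_2$. Let $Z \subset G_{P, l_2}$ have order $2$ and put $U := \bigoplus_{i=1}^{(l_1-1)/2} \theta^{4i}$. Then
\[
\Omega M_P \sim U \oplus \Omega^2 U^{\vee} \oplus W[G_P/Z]^{(l_2 - l_1)/(2|C|)}.
\]
\end{enumerate}
\end{Theorem}

The projective summand left open by \eqref{eqn:locglob} is recovered from the Lefschetz formula. For $G = \ZZ/p^n$ one gets back \cite[Theorem~1.2]{Gcris}. For larger dihedral groups we do not give a closed formula, but we compute a complete set of invariants of the stable class of $M_P$.

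The starting point of the proofs is that $\Omega M_P$ has the same Tate cohomology as the module $W(\mm_P)$ of Witt vectors with entries in $\mm_P$. Each subquotient of $D$ of order $p$ gives a truncated polynomial ring. For dihedral $D$ the restriction and corestriction maps between these rings can be made monomial simultaneously. They then determine $M_P$ by an analogue of the Yakovlev diagrams used in \cite{Gcris}. The algebraic input here is a finiteness theorem for cohomological Mackey functors. It goes back to Endo and Miyata \cite{EM} and to Arnold, and it singles out the same class of groups (see \cite{BSW}). For $(\ZZ/2)^3$, $\ZZ/4 \times \ZZ/2$ and $Q_8$ the same rings detect a parameter that the ramification groups do not see.

\subsection*{Outline of the paper}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:coflasque} contains the results on lattices over cyclic and dihedral groups. In Section~\ref{sec:witt} we prove \eqref{eqn:locglob} and study the Tate cohomology of Witt vectors. Theorems~\ref{thm:inertia} and~\ref{thm:formulas} are proved in Section~\ref{sec:positive}. In Section~\ref{sec:examples} we construct the local counterexamples, and in Section~\ref{sec:global} we realize them on $G$-curves.

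\section{Notation and preliminaries} \label{sec:notation}
\subsection{Lattices}
A \emph{lattice} is a $W[G]$-module that is finite and free over $W$. Lattices satisfy the Krull--Schmidt theorem. We call $M$ and $N$ \emph{stably isomorphic}, and write $M \sim N$, if they become isomorphic after adding projective modules. The same terms are used for $k[G]$-modules. We write $\Omega M$ for the kernel of a projective cover of $M$, and $\Omega^{-1} M := (\Omega (M^{\vee}))^{\vee}$. Projective lattices are determined by their characters, so stably isomorphic lattices with equal characters are isomorphic.

Lattices $M$, $N$ that become isomorphic over $W(\ol k)$ are isomorphic. Indeed, the determinant is then a non-zero polynomial function on $\Hom_G(M,N) \otimes \ol k$. Hence $M$ and $N$ become isomorphic over $W(k')$ for a finite extension $k'/k$, which gives $M^{[k':k]} \cong N^{[k':k]}$. Therefore \emph{we assume until Section~\ref{sec:global} that $k$ is algebraically closed}.

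Let $L$ be any $W[G]$-module. For subgroups $H' \subset H$, let $\res : L^H \to L^{H'}$ be the inclusion and $\cores : L^{H'} \to L^H$ the trace. If $H'$ is normal of index $p$ in $H$, we put
\[
B_{H/H'}(L) := \hH^0(H/H', L^{H'}) = L^H/\cores(L^{H'}).
\]
The \emph{Brauer quotient} at a $p$-subgroup $H \neq 1$ is the $k[N_G(H)]$-module $L(H) := L^H/\sum_{H' \subsetneq H} \cores(L^{H'})$. Both are cokernels of corestriction maps between Tate groups $\hH^0$. In particular, they vanish on projective modules. A \emph{trivial source lattice} is a direct summand of a permutation lattice.

\begin{Lemma} \label{lem:brauer}
Let $N$, $N'$ be lattices with $N \oplus T \cong N' \oplus T'$ for some trivial source lattices $T$, $T'$. If $N(H)$ and $N'(H)$ have the same Brauer character for all $p$-subgroups $H \neq 1$, then $N \sim N'$.
\end{Lemma}
\begin{proof}
We may assume that $T$ and $T'$ have no common summand. Suppose that $T \oplus T'$ is not projective, and let $H$ have maximal order among the vertices of its indecomposable summands. By \cite[Theorem~3.2]{Broue}, the Brauer quotient at $H$ kills the summands with other vertices, and it gives a bijection from the indecomposable trivial source lattices with vertex $H$ to the indecomposable projective $k[N_G(H)/H]$-modules. So $T(H)$ and $T'(H)$ are non-isomorphic projective modules with the same Brauer character, which is impossible.
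\end{proof}

\begin{Definition}
A lattice $N$ \emph{represents} a $W[G]$-module $L$ if the functors $\hH^0(G, \Hom_W(-, N))$ and $\hH^0(G, \Hom_W(-, L))$ on lattices are isomorphic.
\end{Definition}
The first functor is $\Hom(-, N)$ in the stable category. By Yoneda's lemma $N$ is unique up to stable isomorphism, and the isomorphism of functors is induced by a $W[G]$-homomorphism $N \to L$. Evaluating at the lattices $\Omega^i W[G/H]$, we see that this homomorphism induces isomorphisms on all groups $\hH^i(H, -)$. Hence it does so on all $B_{H/H'}$ and on all Brauer quotients.

\subsection{Local actions}
A \emph{local action} is a faithful action of a finite group $I$ on the $k$-algebra $\OO = k[[t]]$. We write $\mm$ for the maximal ideal, $v$ for the valuation and $\theta$ for the fundamental character or its Teichm\"uller lift. We have $I = D \rtimes C$, where $D$ is a $p$-group and $\theta$ is faithful on the cyclic group $C$. The \emph{jump} of $g \neq 1$ is $m_g := v(gt - t) - 1$. We use the following facts from \cite[Chapter~IV]{Serre}. The jump of an element of order $p$ is prime to $p$. An element $c \in C$ acts on $I_i/I_{i+1}$ by the scalar $\theta(c)^i$. If $H'$ is normal in $H \subset I$, then $H/H'$ acts on $\OO^{H'}$ with jumps
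\begin{equation} \label{eqn:jumps}
m_{gH'} = \frac{1}{|H'|} \sum_{h \in H'} m_{gh}.
\end{equation}

By \cite[Theorem~1.4.1]{Katz} the local action is the action at a fixed point of an $I$-curve $X_{\OO}$ with quotient $\PP^1$, such that the cover has at most one other branch point and is tame there. This is the \emph{Harbater--Katz--Gabber curve}. We put $M(\OO) := H^1_{\cris}(X_{\OO})$. The $D$-cover $X_{\OO} \to X_{\OO}/D \cong \PP^1$ is ramified at no more than one point. By the Deuring--Shafarevich and Riemann--Hurwitz formulas, $X_{\OO}$ has $p$-rank zero and
\begin{equation} \label{eqn:rank}
\operatorname{rank}_W M(\OO) = \sum_{i \ge 2} (|I_i| - 1).
\end{equation}

For an ideal $\mathfrak a$ of a ring, $W(\mathfrak a)$ is the ideal of Witt vectors with entries in $\mathfrak a$. We write $[f]$ for the Teichm\"uller lift, and $\Fr$, $\Ver$ for Frobenius and Verschiebung. Note that $W(\OO) = W \oplus W(\mm)$.

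\section{Coflasque lattices} \label{sec:coflasque}
In this section $I = D \rtimes C$, where $D$ is a cyclic or dihedral $p$-group and $C$ is cyclic of order prime to $p$. A $W[I]$-module $L$ is \emph{coflasque} if $H^1(H, L) = 0$ for all $p$-subgroups $H$. It is \emph{flasque} if $\hH^{-1}(H, L) = 0$ for all such $H$. Trivial source lattices have both properties, and for cyclic $D$ the two properties coincide.

\subsection{Group cohomology}
Let $H \subset D$ be dihedral, generated by involutions $s$ and $s'$, and let $R := \langle ss' \rangle$. Define
\begin{align*}
\Phi_H(L) &:= \ker \big(\res : B_{H/R}(L) \to B_{\langle s \rangle/1}(L) \oplus B_{\langle s' \rangle/1}(L) \big)\\
&\phantom{:}= \big((1+s)L \cap (1+s')L \big) \big/ (1+s) L^R.
\end{align*}

\begin{Lemma} \label{lem:phi}
If $L$ is coflasque, then there is an isomorphism
\[
\partial : \Phi_H(L) \to \hH^{-1}(H, L), \qquad x = (1+s)a = (1+s')b \ \longmapsto \ a - b.
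\]
If $|H| \ge 8$, these isomorphisms commute with restriction and corestriction between $H$ and $H' := \langle s, s'' \rangle$, where $s'' := s'ss'$.
\end{Lemma}
\begin{proof}
Let $\mathrm{N}_R$ be the sum of the elements of $R$. Then $\hH^{-1}(H, L)$ is the kernel of $\mathrm{N}_R(1+s) = \mathrm{N}_R(1+s')$ modulo $(1-s)L + (1-s')L$. As $L$ is coflasque, we have $\ker(1+s) = (1-s)L$, $\ker(1+s') = (1-s')L$ and $\ker \mathrm{N}_R = (1 - ss')L = (s'-s)L$. So $\partial$ is well defined. If $\partial x = 0$, we can change $a$ and $b$ so that $a = b$. Then $a \in L^R$ and the class of $x$ is zero. If $\mathrm{N}_R(1+s)y = 0$, then $(1+s)y = (s'-s)b$ for some $b$, and $(1+s)(y+b) = (1+s')b$ is a preimage of $y$. Thus $\partial$ is bijective. In particular $\hH^{-1}(H, L)$ is killed by $2$, so signs play no role.

On $\hH^{-1}$ the restriction is induced by $1 + s'$ and the corestriction by the identity. If $x = (1+s)a = (1+s')b$, then $x = s'x = (1+s'')s'a$. Hence $\partial \res x = a - s'a$, while $\res \partial x = s'a - sa \equiv s'a - a$. If $x = (1+s)a = (1+s'')b$, then $\cores x = (1+s')x = (1+s)(a + s'b)$. Hence $\partial \cores x = s'b - sa \equiv b - a$.
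\end{proof}

\subsection{Resolutions}
Let $\Pi := \bigoplus_H W[I/H]$, where $H$ runs over representatives of the conjugacy classes of $p$-subgroups, and let $\mc E := \End_I(\Pi)$. The functor $\Hom_I(\Pi, -)$ is fully faithful. It identifies trivial source lattices with finitely generated projective $\mc E$-modules.

We use the following theorem \cite[Theorem~1.7]{BSW}: if all Sylow subgroups of a finite group $I$ are cyclic or dihedral, then the cohomological Mackey algebra $\mc E_{\ZZ} := \End_{\ZZ[I]}(\bigoplus_{H \subset I} \ZZ[I/H])$ has finite global dimension. Every simple $\mc E_{\ZZ} \otimes W$-module is a summand of the base change of a simple $\mc E_{\ZZ}$-module, so it has finite projective dimension. Hence $\mc E_{\ZZ} \otimes W$ and the Morita equivalent algebra $\mc E$ have finite global dimension. The next proposition is a variant of results in \cite{EM}; for cyclic groups see also \cite[Theorem~A]{TW}.

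\begin{Proposition} \label{prop:resolution}
Every coflasque lattice $N$ fits into an exact sequence $0 \to T_1 \to T_0 \to N \to 0$ with trivial source lattices $T_0$, $T_1$. If $D$ is cyclic, then $N$ is itself a trivial source lattice.
\end{Proposition}
\begin{proof}
A finite projective resolution of $\Hom_I(\Pi, N)$ yields sequences
\[
0 \to N_{i+1} \to T_i \to N_i \to 0, \qquad N_0 = N,
\]
which are exact on the invariants of every $p$-subgroup. Here the $T_i$ are trivial source lattices and $N_i = 0$ for large $i$. All $N_i$ are coflasque.

We claim that $N_{i+1}$ is flasque. Only dihedral subgroups $H$ need to be considered. We have $\hH^{-1}(H/R, N_i^R) \cong H^1(H/R, N_i^R) \subset H^1(H, N_i) = 0$, so $B_{H/R}(N_{i+1}) \to B_{H/R}(T_i)$ is injective. Thus $\Phi_H(N_{i+1})$ embeds into $\Phi_H(T_i)$, and the claim follows from Lemma~\ref{lem:phi}.

If $N_i$ is flasque, then $\Ext^1_I(N_i, \Pi) = \bigoplus_H H^1(H, N_i^{\vee})$ vanishes by Tate duality. By descending induction the sequences split for all $i \ge 1$, and $N_1$ is a trivial source lattice. If $D$ is cyclic, the same argument applies to $i = 0$.
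\end{proof}

\subsection{Diagrams}
Let $D = \langle s, s' \rangle$ be dihedral of order $2^{n+1}$. Let $R_j \subset \langle ss' \rangle$ have order $2^j$, and put $H_j := \langle s \rangle R_j$, $H_j' := \langle s' \rangle R_j$. For $1 \le j \le n$ these groups represent the conjugacy classes of non-cyclic subgroups of $D$, and $H_n = H_n' = D$. If $n \ge 2$, then $\operatorname{Aut}(D)$ is a $2$-group, so $C$ centralizes $D$. Thus for every $n$ we have a diagram $\Delta(L)$ of $W[C]$-modules
\[
\hH^{-1}(H_1, L) \rightleftarrows \cdots \rightleftarrows \hH^{-1}(D, L) \rightleftarrows \cdots \rightleftarrows \hH^{-1}(H_1', L),
\]
whose maps are restrictions and corestrictions.

\begin{Proposition} \label{prop:diagram}
If $N$, $N'$ are coflasque lattices with $\Delta(N) \cong \Delta(N')$, then $N \oplus T \cong N' \oplus T'$ for some trivial source lattices $T$, $T'$.
\end{Proposition}
\begin{proof}
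We first show that $\Delta(N)$ determines the $\mc E$-module $\Ext^1_I(\Pi, N^{\vee}) = \bigoplus_H H^1(H, N^{\vee})$. By Tate duality the terms with cyclic $H$ vanish, and the others form the dual of $\Delta(N)$. The algebra $\mc E$ is spanned by the maps attached to correspondences $I/K_1 \leftarrow I/K \to I/K_2$. Those with cyclic $K$ act by zero. Otherwise we may take $K = H_i$ or $K = H_i'$, say the former. The subgroups of $D$ containing $H_i$ are the $H_j$ with $j \ge i$. So the correspondence acts by a composition of maps of the diagram and of conjugations by elements normalizing some $H_j$. For $j = n$ such conjugations are given by the action of $C$. For $j < n$ the normalizer is $H_{j+1} C$, and the elements of $H_{j+1} \setminus H_j$ act as $\res \circ \cores - 1$. This proves the assertion.

Dualizing the sequence of Proposition~\ref{prop:resolution} gives an exact sequence
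\[
0 \to \Hom_I(\Pi, N^{\vee}) \to \Hom_I(\Pi, T_0^{\vee}) \to \Hom_I(\Pi, T_1^{\vee}) \to \Ext^1_I(\Pi, N^{\vee}) \to 0
\]
whose middle terms are projective, and likewise for $N'$. By Schanuel's lemma $\Hom_I(\Pi, N^{\vee})$ and $\Hom_I(\Pi, N'^{\vee})$ agree up to projective summands. We conclude by full faithfulness.
\end{proof}

\section{The module $W(\mm)$} \label{sec:witt}
\subsection{Relation with the crystalline cohomology}
Let $X$ be a $G$-curve and let $S$ be as in the introduction. Write $\mm_P$ for the maximal ideal of the completed local ring at $P$, and $K_P$ for the fraction field of this ring. The Dieudonn\'e module $H^1_{\cris}(X)$ has a canonical decomposition $M^{0} \oplus M^{\mathrm{ll}} \oplus M^{1}$ into the parts with slope $0$, with slopes in $(0,1)$ and with slope $1$. Poincar\'e duality gives $M^1 \cong (M^0)^{\vee}$. Moreover $H^1(X, W\OO_X) \cong M^0 \oplus M^{\mathrm{ll}}$ by \cite[II.2.19, II.3.5, II.3.11]{Illusie}.

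\begin{Proposition} \label{prop:represents}
The lattice $\Omega M^{\mathrm{ll}}$ represents $\bigoplus_{P \in S} W(\mm_P)$, and $M^0 \sim J_S$.
\end{Proposition}
\begin{proof}
Let $\mc I$ be the ideal sheaf of $S$ and let $\Gamma := \OO_X(X \setminus S)$. As $X \setminus S$ is affine and $H^0(X, \mc I) = 0$, there is an exact sequence
\begin{equation} \label{eqn:adelic1}
0 \to \Gamma \oplus \bigoplus_{P \in S} \mm_P \to \bigoplus_{P \in S} K_P \to H^1(X, \mc I) \to 0.
\end{equation}
By d\'evissage along $\Ver$ the same holds for Witt vectors of any finite length. The transition maps are surjective, so for $Q := \varprojlim H^1(X, W_n \mc I)$ we obtain
\begin{equation} \label{eqn:adelic}
0 \to W(\Gamma) \oplus \bigoplus_{P \in S} W(\mm_P) \to \bigoplus_{P \in S} W(K_P) \to Q \to 0.
\end{equation}
We also have an exact sequence $0 \to W[S]/W \to Q \to H^1(X, W\OO_X) \to 0$, so $Q$ is a lattice. Its Fitting decomposition with respect to $\Fr$ is $Q = Q^0 \oplus M^{\mathrm{ll}}$, where $\Fr$ is bijective on $Q^0$, and $Q^0$ is an extension of $M^0$ by $W[S]/W$.

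The lattice $Q^0$ is projective. This is essentially due to Nakajima \cite{Nakajima}; we give the argument. Let $F$ be a $p$-Sylow subgroup of $G$. It acts freely on $X \setminus S$, so some $a \in \Gamma$ has $F$-trace $1$. Then \eqref{eqn:adelic1} gives $\hH^{-1}(F, H^1(X, \mc I)) \cong \hH^0(F, \bigoplus \mm_P)$. Frobenius is nilpotent on this group: if $f \in \bigoplus \mm_P$ is invariant, then $f^{p^n}$ is the trace of $a f^{p^n}$, which lies in $\bigoplus \mm_P$ for large $n$. On the other hand, Frobenius is bijective on the summand $Q^0/pQ^0$ of $Q/\Ver Q = H^1(X, \mc I)$. Thus $\hH^{-1}(F, Q^0/pQ^0) = 0$, and $Q^0/pQ^0$ is free over $k[F]$. So $Q^0$ is projective and $M^0 \sim J_S$.

If $a \in \Gamma$ has $G$-trace $1$, then the trace of $[a]$ is a unit of $W(\Gamma)$. Hence $W(\Gamma)$ contains an element of trace $1$, and every $W(\Gamma)$-module with a semilinear $G$-action has trivial Tate cohomology. Applying $\Hom_W(T, -)$ to \eqref{eqn:adelic} we get, naturally in the lattice $T$,
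\begin{align*}
\hH^0\big(G, \Hom_W(T, \textstyle\bigoplus W(\mm_P))\big) &\cong \hH^{-1}(G, \Hom_W(T, Q))\\
&\cong \hH^0(G, \Hom_W(T, \Omega M^{\mathrm{ll}})). \qedhere
\end{align*}
\end{proof}

\begin{Corollary} \label{cor:locglob}
For any local action, $\Omega M(\OO)$ represents $W(\mm)$. The formula \eqref{eqn:locglob} holds for every $G$-curve.
\end{Corollary}
\begin{proof}
For the first claim apply Proposition~\ref{prop:represents} to $X_{\OO}$. This curve has $p$-rank zero, and its tame orbit contributes a module induced from a subgroup of order prime to $p$. By Shapiro's lemma, $\bigoplus_{P \in S/G} \Ind^G_{G_P} \Omega M_P$ represents $\bigoplus_{P \in S} W(\mm_P)$ for any $G$-curve. It is therefore stably isomorphic to $\Omega M^{\mathrm{ll}}$.
\end{proof}

\subsection{The rings $A(H/H')$}
Part (1) below is the equal characteristic form of a conjecture of Hesselholt, proved by Hogadi and Pisolkar \cite{HP}. The norm map in part (3) is a standard device of Smith theory.

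\begin{Proposition} \label{prop:ring}
Fix a local action on $\OO$.
\begin{enumerate}
\item $H^1(H, W(\mm)) = H^1(H, W(\OO)) = 0$ for every $p$-subgroup $H$.
\item Let $Z$ be a subgroup of order $p$ with jump $m$, and let $A := B_{Z/1}(W(\OO))$. Then $A = k[\xi]/(\xi^m)$, where $\xi$ is the class of $[x]$ for any uniformizer $x$ of $\OO^Z$. The maximal ideal of $A$ is $\nn := B_{Z/1}(W(\mm))$.
\item The map $\nu(f) := [\prod_{g \in Z} gf]$ is a Frobenius-semilinear ring isomorphism $\OO/\mm^m \to A$, equivariant for the normalizer of $Z$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $M$ be the lattice $M(\OO)$ attached to the action of $Z = \langle z \rangle$. The quotient curve is $\PP^1$, so $M^Z = 0$. By \eqref{eqn:rank}, $M$ is free of rank $m-1$ over $W[\zeta_p]$. Corollary~\ref{cor:locglob} gives $H^1(Z, W(\mm)) \cong \hH^0(Z, M) = 0$. Now (1) follows by induction on $|H|$ from the inflation--restriction sequence, since $W(\mm)^Z = W(\mm^Z)$.

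Similarly $\nn \cong \hH^{-1}(Z, M) = M/(z-1)M$ has dimension $m - 1$. This isomorphism comes from \eqref{eqn:adelic}, so it commutes with $\Ver$. The slopes of $M$ are less than $1$, hence $\Ver$ is nilpotent on $\nn$. The ring $A = k \oplus \nn$ is local of dimension $m$. For (2) it is thus enough to show that $\nn = \xi A + \Ver^n \nn$ for all $n$, which follows from
\begin{equation} \label{eqn:approx}
W_n(\mm^Z) = [x] \, W_n(\OO^Z) + \cores W_n(\mm).
\end{equation}

Define the weight of $(a_0, \ldots, a_{n-1}) \in W_n(\OO)$ as $w := \min_j p^{-j} v(a_j)$. The Witt polynomials are isobaric, so the conditions $w \ge r$ and $w > r$ define ideals. If $f, f' \in \OO$ have the same leading term, then $[f] - [f'] \in [f] W_n(\mm)$ has weight greater than $v(f)$. Given $0 \neq h \in \mm^Z$, choose $f \in \mm$ such that $f^p$ and $h$ have the same leading term. For $j \ge 1$ we then have
\[
\Ver^j [h] \equiv \Ver^j [f^p] = p \, \Ver^{j-1}[f] \equiv \cores \Ver^{j-1}[f]
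\]
modulo elements of weight greater than $p^{-j} v(h)$. Also $[h] \in [x] W_n(\OO^Z)$. So any non-zero $\sum_j \Ver^j[a_j] \in W_n(\mm^Z)$ is congruent, modulo the right side of \eqref{eqn:approx}, to an element of $W_n(\mm^Z)$ of greater weight. The weights lie in $p^{-n}\ZZ$, and invariant elements of weight at least $p$ are divisible by $[x]$. This proves \eqref{eqn:approx}.

The norm $\mathrm{N} : W(\OO) \to A$ is multiplicative. It is additive, because $Z$ permutes freely the mixed terms of $\prod_g (ga + gb)$. It kills $\Ver W(\OO)$, because $\mathrm{N}(\Ver a) = p^{p-1} \Ver \mathrm{N}(a)$. So it induces the ring homomorphism $\nu : \OO \to A$, and $\nu(t)$ generates $\nn$ by (2). This gives (3).
\end{proof}

For $p$-subgroups $H' \subset H$ of index $p$ we put $A(H/H') := B_{H/H'}(W(\OO))$. Proposition~\ref{prop:ring}, applied to $\OO^{H'}$, shows that this is a truncated polynomial ring whose dimension is given by \eqref{eqn:jumps}. The \emph{order} of an element is its $\xi$-adic valuation. An element whose order is at least the dimension is understood to be zero.

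\begin{Lemma} \label{lem:klein}
Let $p = 2$ and let $E = \langle s, r \rangle$ be a Klein four group acting on $\OO$. Put $A := A(\langle s \rangle/1)$ and $A' := A(E/\langle r \rangle)$, with dimensions $m$ and $m'$. Let $d := m' - (m-1)/2$.
\begin{enumerate}
\item The ring homomorphism $\res : A' \to A$ doubles orders. The map $\cores : A \to A'$ is $A'$-linear and $\ker(\cores) = \im(\res)$.
\item If $\xi \in A$ has order $1$, then $\cores \xi$ has order $d$ and generates the ideal $\im(\cores)$.
\item Assume that all involutions $g \in E$ have the same jump. Let $x_g := t \cdot gt$, and let $b_g \in \OO^E$ be the trace of $x_g \in \OO^{\langle g \rangle}$. Then $\cores [x_s] = [b_s] + [b_r]$ in $A'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) A uniformizer of $\OO^E$ is a unit times the square of a uniformizer of $\OO^{\langle s \rangle}$, which gives the first claim. Linearity is clear, and $\cores \circ \res = 2 = 0$. Suppose that $(1+r)w = (1+s)y$, where $w, y \in W(\OO)$ are fixed by $s$ and $r$ respectively. Then $(1+sr)(w-y) = 0$, so $w - y = (1-sr)u$ for some $u$ by Proposition~\ref{prop:ring}~(1). The element $w - (1+s)u = y - (1+r)su$ is fixed by $E$. Hence the class of $w$ lies in $\im(\res)$.

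(2) We have $A = \im(\res) + \xi \cdot \im(\res)$, so $\im(\cores) = A' \cdot \cores \xi$. By (1) this ideal has dimension $(m-1)/2$.

(3) Here $m' = m$ and $d = (m+1)/2$. Let $x_g'$ be the conjugate of $x_g$ over $\OO^E$. Then $\varpi := x_g x_g'$ is a uniformizer of $\OO^E$ that does not depend on $g$, and $b_g = x_g + x_g'$ is $\varpi^d$ times a unit. Write $S_g := [x_g] + [x_g'] = [b_g] + \Ver y_g$ with $y_g \in W(\OO^E)$. Substituting this into $\Fr S_g = S_g^2 - 2[\varpi]$ and dividing by $2$, we find
\[
y_g = -[\varpi] + [b_g] \cdot \Ver y_g + \Ver(y_g^2).
\]
The first Witt component gives a surjection
\begin{equation} \label{eqn:first}
A' \to \OO^E/b_r \OO^E = \OO^E/\varpi^d \OO^E.
\end{equation}
Both $[b_g]$ and $\Ver y_g$ lie in its kernel, so their product vanishes in $A'$. Moreover $\Ver(y_g^2) \equiv \Ver \Fr y_g \equiv 0 \pmod 2$. Thus $y_g = [\varpi]$ in $A'$. As $\Ver$ acts on $A'$, we get $S_g = [b_g] + \Ver[\varpi]$ there. Finally, $S_r = 0$ and $S_s = \cores[x_s]$ in $A'$.
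\end{proof}

\section{Proofs of Theorems~\ref{thm:inertia} and~\ref{thm:formulas}} \label{sec:positive}
Fix a local action of $I = D \rtimes C$ with $D$ cyclic or dihedral, and put $N := \Omega M(\OO)$. This lattice represents $W(\mm)$, so it is coflasque.

\begin{Lemma} \label{lem:quotients}
For $1 \neq H \subset D$ the Brauer character of $N(H)$ is $\sum_{1 \le i < b} \theta^{|H| \cdot i}$, where $b$ depends only on the ramification groups of $H$. If $H = \langle g \rangle$, then $b = m_g$. If $H$ is a Klein four group with smallest jump $l$, then $b = (l+1)/2$.
\end{Lemma}
\begin{proof}
Let $R \subset H$ be cyclic of index $p$. If $H$ is cyclic, $N(H)$ is the maximal ideal of $A(H/R)$. If $H$ is dihedral, we have to divide further by the corestrictions from the two other maximal subgroups. These are the ideals given by Lemma~\ref{lem:klein}~(2), applied to the Klein four quotient of $H$. In both cases $N(H)$ has the basis $[x]^i$, $1 \le i < b$, where $x$ is any uniformizer of $\OO^H$, and $b$ is computed by \eqref{eqn:jumps}. For a $p$-regular element $c \in N_I(H)$ we may choose $x$ with $cx = \theta(c)^{|H|} x$.
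\end{proof}

\subsection{Cyclic groups}
We prove Theorem~\ref{thm:formulas}~(1). Let $N'$ be the right side of the formula; note that $u_j \ge p u_{j-1}$ for $j \ge 2$ by Artin--Schreier--Witt theory. By Proposition~\ref{prop:resolution} and Lemma~\ref{lem:brauer} it suffices to compare the Brauer characters of $N(D_h)$ and $N'(D_h)$ at each $c \in C$, for $1 \le h \le n$.

Let $l_1 < \dots < l_n$ be the lower jumps and put $l_0 := 1$, so that $l_j - l_{j-1} = p^{j-1}(u_j - u_{j-1})$. The element $c$ acts on all subquotients of $D$ of order $p$ by the same scalar. Hence $l_1, \ldots, l_n$ are congruent modulo $|C|$, and $u_1, \ldots, u_n$ lie in the same class. Put $\psi_j := \sum_{1 \le i < u_j} \theta(c)^{|D_j| \cdot i}$ and $\psi_0 := 0$. By Lemma~\ref{lem:quotients} we have to check that
\[
\sum_{1 \le i < l_h} \theta(c)^{|D_h| \cdot i} = \sum_{j = 1}^h |(D/D_j)^c| \cdot (\psi_j - \psi_{j-1}).
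\]
For $c = 1$ both sides equal $l_h - 1$. For $c \neq 1$ the left side equals $\psi_h$. If $c$ acts non-trivially on $D$, then $|(D/D_j)^c| = 1$ and the right side telescopes. Otherwise $\theta(c)^{u_j} = 1$ and $\psi_j = -1$ for all $j \ge 1$, and both sides equal $-1$. \qed

\subsection{The Klein four group}
We prove Theorem~\ref{thm:formulas}~(2). Let $U'$ be a lattice inflated from $C$. Then $\Omega^2 U'$ is coflasque, and
\[
\hH^{-1}(D, \Omega^2 U') = H_2(D, U') = U'/2U'.
\]
For $H \subset D$ we have $\hH^0(H, \Omega^2 U') = H \otimes U'$. Hence $(\Omega^2 U')(D) = 0$, and $(\Omega^2 U')(H) = U'/2U'$ if $|H| = 2$.

Choose $U'$ with $U'/2U' \cong \hH^{-1}(D, N)$. No non-zero summand of $\Omega^2 U'$ is flasque. So Proposition~\ref{prop:diagram} and the Krull--Schmidt theorem give $N \sim \Omega^2 U' \oplus U'' \oplus T$, where $U''$ is inflated from $C$ and $T$ is a sum of trivial source lattices with cyclic vertices. Taking Brauer quotients at $D$, we get $U'' \cong U$ from Lemma~\ref{lem:quotients}. Now
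\[
M(\OO) \sim \Omega U' \oplus \Omega^{-1} U \oplus \Omega^{-1} T
\]
is self-dual. For characters $\psi, \psi'$ of $C$, the lattices $\Omega \psi$ and $\Omega^{-1} \psi'$ have vertex $D$. They are not isomorphic, since $\Omega^2 \psi$ is not flasque. Therefore $U' \cong U^{\vee}$.

By Lemma~\ref{lem:brauer} it remains to compare the Brauer characters of the two sides of the formula at $H = \langle g \rangle$ of order $2$. An element $c$ of odd order that normalizes $H$ centralizes $D$, so $\theta(c)^{l_1} = \theta(c)^{l_2} = 1$. If $l_1 < l_2$, this applies to $H = Z$ and all $c \in C$, so the exponent in the formula is an integer. Both characters take the value $m_g - 1$ at $c = 1$ and the value $-1$ at $c \neq 1$. \qed

\subsection{Larger dihedral groups}
Let $|D| = 2^{n+1} \ge 8$ and keep the notation of Section~\ref{sec:coflasque}. We compute $\Delta(N) = \Delta(W(\mm))$. Put $A_j := A(H_j/R_j)$ and $a_j := \dim A_j$. By \eqref{eqn:jumps}, $a_j = m_s$ for $j < n$ and $a_n = (m_s + m_{s'})/2$. Let $d_j := a_{j+1} - (a_j - 1)/2$.

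We construct bases $(e_{j,i})_{0 \le i < a_j}$ of the rings $A_j$ such that $e_{j,i}$ is a $C$-eigenvector of order $i$ and
\begin{equation} \label{eqn:monomial}
\res e_{j+1, i} = e_{j, 2i}, \qquad \cores e_{j, 2i} = 0, \qquad \cores e_{j, 2i+1} = e_{j+1, i + d_j}.
\end{equation}
Here vectors with indices out of range are zero. The character of $e_{j,i}$ is necessarily $\theta^{2^{j+1} i}$.

For $j = n$ take the powers of an eigenvector of order $1$. Suppose that the basis of $A_{j+1}$ is given. Apply Lemma~\ref{lem:klein} to the action of $H_{j+1}/R_j$ on $\OO^{R_j}$, and let $\xi \in A_j$ be an eigenvector of order $1$. For $2i + 1 < a_j$ we can write $e_{j+1, i + d_j} = f_i \cdot \cores \xi$ with an eigenvector $f_i \in A_{j+1}$ of order $i$. Then
\[
e_{j, 2i} := \res e_{j+1, i}, \qquad e_{j, 2i+1} := \xi \cdot \res f_i
\]
have the required properties. Starting from the same basis of $A_n$, we treat the rings $A(H_j'/R_j)$ in the same way.

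Let $s_j := s(ss')^{2^{n-j}}$, so that $H_j = \langle s, s_j \rangle$ and $s_{j-1} = s_j s s_j$. The restrictions from $A_j$ to $A(\langle s \rangle/1)$ and to $A(\langle s_j \rangle/1)$ multiply orders by $2^j$. By Lemma~\ref{lem:phi},
\[
\hH^{-1}(H_j, N) \cong \Phi_{H_j}(W(\mm)) = \operatorname{Span}_k \big( e_{j,i} : 2^j i \ge \max(m_s, m_{s_j}) \big),
\]
and the maps between these spaces are given by \eqref{eqn:monomial}. The same holds for the groups $H_j'$. The two identifications agree for $j = n$, because exchanging $s$ and $s'$ only changes the sign of $\partial$.

Thus $\Delta(N)$ depends only on $m_s$, $m_{s'}$ and $\theta$. By Proposition~\ref{prop:diagram} and Lemmas~\ref{lem:brauer} and~\ref{lem:quotients}, the stable class of $N$ depends only on the ramification groups and on $\theta$.

\subsection{Proof of Theorem~\ref{thm:inertia}}
Let $S$ consist of the ramified points and one free orbit. The $G$-set $S$ determines $J_S$. If $G_{P,2} = 1$, then $M_P = 0$ by \eqref{eqn:rank}. At the other points the ramification data determine the stable class of $M_P$, as we have just shown. By \eqref{eqn:locglob} they determine the stable class of $H^1_{\cris}(X)$. The rank of this lattice is twice the genus. By the Lefschetz formula its character at $g \neq 1$ is $2 - \sum (m_g + 1)$, where the sum runs over the fixed points of $g$. The stable class and the character determine the lattice. \qed

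\section{Proof of Theorem~\ref{thm:main} -- preparation} \label{sec:examples}
In this section $k = \ol{\FF}_p$. A $p$-group that is neither cyclic nor dihedral contains one of the groups
\begin{equation} \label{eqn:list}
(\ZZ/p)^2 \ \ (p > 2), \qquad (\ZZ/2)^3, \qquad Q_8, \qquad \ZZ/4 \times \ZZ/2,
\end{equation}
see \cite[Section~6]{BSW}. For a local action $\alpha$ of a $p$-group $H$, let $U_{\alpha}$ be the reduction of $\Omega M(\OO)$ modulo $p$. The action comes from a curve, so it is defined over a finite field and has finitely many Galois conjugates. The goal of this section is the following result.

\begin{Proposition} \label{prop:bad}
Let $H \subset G$ be one of the groups \eqref{eqn:list}. There are local actions $\alpha$, $\beta$ of $H$ with the same ramification groups and with the following property. Some non-projective indecomposable summand of $U_{\alpha}$ is not a summand of $\Res^G_H \Ind^G_H U_{\beta'}$ for any Galois conjugate $\beta'$ of $\beta$.
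\end{Proposition}

It is enough to find local actions with fixed ramification groups for which the modules $U_{\alpha}$ lie in infinitely many stable classes. Indeed, these modules have bounded dimension, so together they have infinitely many indecomposable summands, and $\beta$ may be any member of the family. This argument will cover all cases except $Q_8$.

For odd $p$ such a family was found by Garnek \cite[Sections~1, 3 and~5]{Gind}. For $m \ge 2$ prime to $p$ and $\mu \in k \setminus \FF_p$, the equations $y_0^p - y_0 = x^m$, $y_1^p - y_1 = \mu x^m$ define a Harbater--Katz--Gabber $(\ZZ/p)^2$-curve with the single jump $m$. He shows that for distinct $\mu$ the de Rham cohomologies are not isomorphic.

From now on $p = 2$. As $\Omega M(\OO)$ is coflasque, taking its invariants commutes with reduction modulo $2$. Hence $B_{K/K'}(U_{\alpha})$ is the maximal ideal of $A(K/K')$, compatibly with $\res$, $\cores$ and conjugation. We define the \emph{spectrum} of a pencil $f_0 + \lambda f_1$ of linear maps as the finite set of $\lambda \in k$ at which the rank is not maximal. The spectrum of a direct sum is the union of the spectra.

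\subsection{The groups $(\ZZ/2)^3$ and $Q_8$}
Let $H$ be one of these groups. Let $Z = \langle z \rangle$ be central of order $2$, and let $\sigma, \tau \in H$ generate $H/Z$. For a $k[H]$-module $U$, let $\Sigma(U)$ be the spectrum of
\[
T_{\lambda} := (\tau - 1) + \lambda(\sigma - 1)
\]
on $B_{Z/1}(U)$. It depends only on the stable class of $U$. In $k[H]$ we have $T_{\lambda}^2 = (z-1)\varepsilon_{\lambda}$, where $\varepsilon_{\lambda} = 0$ for $(\ZZ/2)^3$ and $\varepsilon_{\lambda} = \lambda^2 + \lambda \sigma\tau + 1$ for $Q_8$. Let $q(\lambda)$ be the augmentation of $\varepsilon_{\lambda}$.

Consider an action of $H$ on $\OO$ with $m_g = 1$ for $g \notin Z$ and $m_z = l$, where $l \ge 5$ and $l \equiv 1 \pmod 4$. Write $gt = t + c_g t^2 + \cdots$. Then $g \mapsto c_g$ embeds $H/Z$ into $k$, so $\mu := c_{\tau}/c_{\sigma} \notin \FF_2$. Extend the action to $k[[t^{1/3}]]$ by $g t^{1/3} := t^{1/3}(gt/t)^{1/3}$. We say that the extended action has \emph{type} $(\mu, l)$. Its jumps are $3$ and $3l$.

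Such actions exist for every $\mu \notin \FF_2$. Indeed, let $\sigma$ and $\tau$ act on $k((u))$ by $u \mapsto u/(1+u)$ and $u \mapsto u/(1 + \mu^2 u)$. This defines a surjection from the absolute Galois group of the fixed field onto $H/Z$. It lifts to $H$, since a field of characteristic $2$ has $2$-cohomological dimension at most $1$. Twist the lift by an Artin--Schreier character with a large odd conductor $\delta$. The result is an $H$-extension with upper jumps $1$ and $\delta$, so $l = 4\delta - 3$. It has parameter $\mu$, as $u$ is a multiple of $t^2$ up to terms of order at least $4$ and the coefficients $c_g$ get squared on passing to $\OO^Z$. For $H = (\ZZ/2)^3$ one can take the trivial lift and $\delta = 3$ for all $\mu$.

\begin{Lemma} \label{lem:spectrum}
Let $\alpha$ have type $(\mu, l)$. Then $\Sigma(U_{\alpha}) = \{ \mu^2 \}$ if $q(\mu) = 0$, and $\Sigma(U_{\alpha}) = \varnothing$ otherwise.
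\end{Lemma}
\begin{proof}
By Proposition~\ref{prop:ring}~(3), $B_{Z/1}(U_{\alpha})$ is the Frobenius twist of
\[
\mm/\mm^l \ \oplus \ t^{1/3}\OO/t^{1/3}\mm^l \ \oplus \ t^{2/3}\OO/t^{2/3}\mm^l.
\]
We compute the spectrum on this sum; the twist then squares it. On each summand $T_{\lambda}^2 = 0$, so the rank is at most $(l-1)/2$.

Exponents $j \in \frac13 \ZZ$ will be regarded as $2$-adic integers. Thus $1/3 \equiv 3$ and $2/3 \equiv 2 \pmod 4$. For $g \notin Z$ the congruence $g^2 t \equiv t \pmod{t^5}$ forces $gt \equiv t/(1 + c_g t) \pmod{t^4}$. Therefore
\[
T_{\lambda} t^j = j \, c_{\sigma} (\lambda + \mu) \, t^{j+1} + \binom{j+1}{2} c_{\sigma}^2 (\lambda + \mu^2) \, t^{j+2} + \cdots.
\]
If $\lambda \neq \mu$, the odd exponents show that the rank is $(l-1)/2$ on each summand. The operator $T := T_{\mu}$ raises valuations by at least $2$, and by exactly $2$ when the valuation is $1$ or $2$ modulo $4$. Call such exponents \emph{good}. They show that $T$ has rank $(l-1)/2$ on $\mm/\mm^l$.

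Let $\gamma \in \{ 1/3, 2/3 \}$ and $F_i := t^{\gamma + i}\OO$. Let $Y$ be the span of the monomials $t^{\gamma + i}$ with good exponent and $0 \le i \le l - 3$. It has dimension $(l-3)/2$ and $T$ embeds it into $F_0/F_l$. Note that $(z-1)t^j$ has valuation $j + l$ for odd $j$, and at least $j + 2l$ for even $j$. Hence $T^2 Y \subset F_{l+2}$. We claim that
\begin{equation} \label{eqn:criterion}
T \text{ has rank } (l-3)/2 \text{ on } F_0/F_l \quad \Longleftrightarrow \quad T^2 F_0 \subset F_{l+2}.
\end{equation}
The left side says that $TF_0 \subset TY + F_l$, which implies the right side. Conversely, assume the right side and let $f \in F_0$ with $Tf \notin F_l$. The valuation of $Tf$ is not good, since otherwise $T^2 f \notin F_{l+2}$. So it is the valuation of an element of $TY$. Subtracting repeatedly, we get $Tf \in TY + F_l$.

If $q(\mu) \neq 0$, then $\varepsilon_{\mu}$ is a unit. One of $\gamma$, $\gamma + 1$ is odd, so the right side of \eqref{eqn:criterion} fails. If $q(\mu) = 0$, it holds. Indeed, for $\gamma = 2/3$ we have $\varepsilon_{\mu} F_0 \subset F_2$, and for $\gamma = 1/3$ we have $\varepsilon_{\mu} F_0 \subset F_1$ and $(z-1)F_1 \subset F_{l+2}$.
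\end{proof}

For $H = (\ZZ/2)^3$ the lemma yields infinitely many stable classes, as required.

Let $H = Q_8$. For a suitable $l$, choose $\alpha$ of type $(\omega, l)$ with $\omega \in \FF_4 \setminus \FF_2$, and $\beta$ of type $(\mu, l)$ with $\mu \notin \FF_4$. Then $\omega^2$ lies in the spectrum of some non-projective indecomposable summand of $U_{\alpha}$. By Mackey's formula, $\Res^G_H \Ind^G_H U_{\beta'}$ is a sum of modules of two kinds. Those of the first kind are twists of $U_{\beta'}$ by automorphisms of $H$. They come from actions of type $(\mu', l)$ with $\mu' \notin \FF_4$, so their spectrum is empty. Those of the second kind are induced from proper subgroups of $H$. Their value under $B_{Z/1}$ is induced from a proper subgroup of $H/Z$. On such a module the rank of $T_{\lambda}$ is half the dimension for all $\lambda \notin \FF_2$, so the spectrum lies in $\FF_2$. This proves Proposition~\ref{prop:bad} for $Q_8$.

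\subsection{The group $\ZZ/4 \times \ZZ/2$}
Let $H = \langle \sigma \rangle \times \langle \tau \rangle$ with $\sigma$ of order $4$. Put $z := \sigma^2$, $\tau_1 := \tau$, $\tau_2 := z\tau$, $E := \langle z, \tau \rangle$ and $a := \sigma - 1$. For a $k[H]$-module $U$ let $B := B_{\langle z \rangle/1}(U)$ and $B_i := B_{E/\langle \tau_i \rangle}(U)$. We have maps $\res_i : B_i \to B$ and $\cores_i : B \to B_i$. Define
\[
Y(U) := \{ (f_1, f_2, w) \in B_1 \oplus B_2 \oplus B : a f_1 = \cores_1 w, \ a f_2 = \cores_2 w \}.
\]
Let $\Sigma(U)$ be the spectrum of the pencil
\[
Y(U) \to B, \qquad (f_1, f_2, w) \mapsto \res_1 f_1 + \lambda \res_2 f_2.
\]
Again this finite set depends only on the stable class of $U$.

For $\mu \in k \setminus \FF_2$, let $\mc L$ be the extension of $k((1/x))$ given by
\[
y_0^2 + y_0 = x^3, \qquad y_1^2 + y_1 = x^3 y_0 + x^9, \qquad y_2^2 + y_2 = \mu x^9.
\]
Let $\sigma$ act by $(y_0, y_1, y_2) \mapsto (y_0 + 1, y_1 + y_0, y_2)$ and $\tau$ by $y_2 \mapsto y_2 + 1$. The field $\mc L^E$ is generated by $y_0$, which has a pole of order $3$. In this field $x^9 \equiv y_0^5 + y_0^4$ modulo elements $f^2 + f$. So for an involution $g \in E$ the extension $\mc L^{\langle g \rangle}/\mc L^E$ has an equation
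\begin{equation} \label{eqn:AS}
y^2 + y = c_g y_0^5 + (\text{smaller poles}), \qquad (c_z, c_{\tau_1}, c_{\tau_2}) = (\mu, 1, 1 + \mu).
\end{equation}
We obtain a local action $\alpha$ of $H$. By \eqref{eqn:jumps} the involutions have jump $15$ and the elements of order $4$ have jump $3$, for every $\mu$. The next lemma therefore completes the proof of Proposition~\ref{prop:bad}.

\begin{Lemma}
We have $1 + \mu \in \Sigma(U_{\alpha})$.
\end{Lemma}
\begin{proof}
The spaces $B$ and $B_i$ are the maximal ideals of the $15$-dimensional rings $A := A(\langle z \rangle/1)$ and $A_i := A(E/\langle \tau_i \rangle)$. The automorphism $x \mapsto \zeta_3 x$ of $\mc L$, fixing the $y_j$, commutes with $H$. Choose a uniformizer $t$ that is an eigenvector for it. With the notation of Lemma~\ref{lem:klein} and its proof, put
\[
\xi := [x_z], \qquad \eta := [\varpi], \qquad \pi := [\varpi \cdot \sigma \varpi].
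\]

Write $b_g = \delta_g \varpi^8 + \cdots$. The element $y := x_g/b_g$ satisfies $y^2 + y = \varpi/b_g^2$. Comparing with \eqref{eqn:AS}, we see that $c_g \delta_g^2$ does not depend on $g$. By Lemma~\ref{lem:klein}~(3),
\[
\cores_i \xi = \gamma_i \pi^4 + (\text{higher order}), \qquad \gamma_i := \delta_z + \delta_{\tau_i}.
\]
Thus $(\gamma_1/\gamma_2)^2 = (\mu^{-1} + 1)/(\mu^{-1} + (1+\mu)^{-1})$, which gives $\gamma_1/\gamma_2 = 1 + \mu$.

The pencil splits along the eigenspaces of $\zeta_3$. We work in the eigenspace that contains $\xi$ and $\pi$. In $A_i$ it has the basis $\pi$, $\eta\pi^2$, $\pi^4$, $\eta\pi^5$, $\pi^7$. We have $a\pi = 0$. As $\sigma$ has jump $3$ on $\OO^E$, the map \eqref{eqn:first} shows that $a\eta = \kappa \pi^2 + (\text{higher order})$, with the same $\kappa \neq 0$ for $i = 1, 2$. Since also $a^2 = 0$, on this eigenspace we get
\[
\ker a = \langle \pi, \pi^4, \pi^7 \rangle, \qquad \im a = \langle \pi^4, \pi^7 \rangle.
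\]

Let $(f_1, f_2, w) \in Y(U_{\alpha})$ lie in the eigenspace, and write $w = w_1 \xi + (\text{higher order})$. The coefficient of $\eta\pi^2$ in $f_i$ is then $\gamma_i w_1/\kappa$. In $A$ the elements $\pi$ and $\eta\pi^2$ are linearly independent, and $\pi^4 = 0$. Hence
\[
\res_1 f_1 + \lambda \res_2 f_2 \in \kappa^{-1} (\gamma_1 + \lambda \gamma_2) \, w_1 \, \eta\pi^2 + k\pi.
\]
The triple $(\pi, 0, 0)$ maps to $\pi$. If some triple has $w_1 \neq 0$, it follows that the rank is $1$ for $\lambda = 1 + \mu$ and $2$ otherwise.

To find such a triple, take $f_1 := \eta\pi^2$. Then $af_1$ has order $8$. By Lemma~\ref{lem:klein}~(2), $af_1 = \cores_1 w$ for some $w$ in the eigenspace, and $w_1 \neq 0$. We have $\cores_1(aw) = a^2 f_1 = 0$. By Lemma~\ref{lem:klein}~(1) the maps $\cores_1$ and $\cores_2$ have the same kernel, namely the image of $W(\OO^E)$. So $\cores_2 w$ is killed by $a$. It has order $8$, hence it equals $af_2$ for some $f_2$.
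\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:global}
Theorem~\ref{thm:inertia} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) holds because $H^1_{dR}(X) = H^1_{\cris}(X) \otimes_W k$. Assume that (3) fails. Let $H \subset G$, $\alpha$ and $\beta$ be as in Proposition~\ref{prop:bad}. We construct two $G$-curves over $\FF_p$ that violate (2). By the Noether--Deuring theorem they violate it over every field of characteristic $p$.

\subsection{A curve with prescribed local actions}
Embed $G$ into a symmetric group $S_n$. Every cyclic subgroup of $S_n$ admits a local action, by Kummer and Artin--Schreier--Witt theory; fix one for each. For a suitable power $q$ of $p$, these actions and $\alpha$, $\beta$ come from totally ramified Galois extensions of the completions of $\FF_p(x)$ at distinct places with residue field $\FF_q$. Through the embedding into $S_n$, each of them defines an \'etale algebra of degree $n$ over the completion.

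By Krasner's lemma and weak approximation, there is a separable polynomial of degree $n$ over $\FF_p(x)$ that realizes all these algebras. Its geometric monodromy group meets every conjugacy class of $S_n$, so it equals $S_n$. The splitting field is thus the function field of an $S_n$-curve $X_0$ over $\FF_p$.

Regard $X_0$ as a $G$-curve and let $Y_0 := X_0/G$. There are closed points $Q_{\alpha}, Q_{\beta} \in Y_0$ with residue field $\FF_q$ over which the local extensions are those defining $\alpha$ and $\beta$. Every non-trivial cyclic subgroup of $G$ is an inertia group over some other point.

\subsection{Base change}
By weak approximation again, choose a separable cover $Y_1 \to Y_0$ of degree $|H|$ that is split over all branch points other than $Q_{\beta}$, and whose completion at $Q_{\beta}$ is the extension defining $\beta$. It is totally ramified there, so $Y_1$ is geometrically connected.

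For all large $e$, the curve $Y_1$ has a separable double cover of genus $2g_{Y_1} - 1 + e$ that is \'etale over a given finite set. For $p = 2$, take $y^2 + y = f$, where the polar divisor of $f$ is a closed point of degree $e$. For odd $p$, take $y^2 = f$, where $f$ has odd valuation exactly at one closed point, of degree $2e$. Such an $f$ exists because every divisor class of large degree contains a closed point, by the Chebotarev theorem. Let $Y \to Y_1$ be such a cover, \'etale over the preimage of the branch locus of $X_0 \to Y_0$.

Define $Y' \to Y_1' \to Y_0$ in the same way, with $\alpha$ in place of $\beta$. We choose the double covers so that $g_Y = g_{Y'}$. Let $X$ and $X'$ be the normalizations of $X_0 \times_{Y_0} Y$ and $X_0 \times_{Y_0} Y'$. They are geometrically connected, since the stabilizer of a component meets every conjugacy class of $G$.

The cover $X \to Y$ is unramified above $Q_{\beta}$. Above $Q_{\alpha}$ it has $r := 2 |H| \cdot [\FF_q : \FF_p]$ geometric branch points. The local actions there are Galois conjugates $\alpha_1 = \alpha, \alpha_2, \ldots, \alpha_r$ of $\alpha$. Symmetrically, $X' \to Y'$ is unramified above $Q_{\alpha}$, and its local actions above $Q_{\beta}$ are conjugates $\beta_1, \ldots, \beta_r$ of $\beta$. Each remaining local action of $X_0$ is repeated $2|H|$ times in both curves. So $X$ and $X'$ have the same ramification data. By the Riemann--Hurwitz formula they have the same genus.

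\subsection{Comparison of the cohomologies}
Suppose that $H^1_{dR}(X) \cong H^1_{dR}(X')$. Extend scalars to $\ol{\FF}_p$, reduce \eqref{eqn:locglob} modulo $p$, cancel the common terms and apply $\Omega$. We obtain
\[
\bigoplus_{i=1}^r \Ind^G_H U_{\alpha_i} \sim \bigoplus_{i=1}^r \Ind^G_H U_{\beta_i}.
\]
The restriction of the left side to $H$ contains $U_{\alpha}$ as a direct summand. This contradicts Proposition~\ref{prop:bad}. Hence (2) fails, and Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BC} F.~M. Bleher and N.~Camacho. Holomorphic differentials of Klein four covers. \emph{J. Pure Appl. Algebra}, 227(10):107384, 2023.

\bibitem{BCK} F.~M. Bleher, T.~Chinburg, and A.~Kontogeorgis. Galois structure of the holomorphic differentials of curves. \emph{J. Number Theory}, 216:1--68, 2020.

\bibitem{BSW} S.~Bouc, R.~Stancu, and P.~Webb. On the projective dimensions of Mackey functors. \emph{Algebr. Represent. Theory}, 20:1467--1481, 2017. Numbering as in arXiv:1503.03955.

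\bibitem{Broue} M.~Brou\'e. On Scott modules and $p$-permutation modules: an approach through the Brauer morphism. \emph{Proc. Amer. Math. Soc.}, 93:401--408, 1985.

\bibitem{EM} S.~Endo and T.~Miyata. Integral representations with trivial first cohomology groups. \emph{Nagoya Math. J.}, 85:231--240, 1982.

\bibitem{Gind} J.~Garnek. Indecomposable direct summands of cohomologies of curves. arXiv:2410.03319, 2024.

\bibitem{Gii} J.~Garnek. $p$-group Galois covers of curves in characteristic $p$. II. \emph{Doc. Math.}, 30:347--377, 2025.

\bibitem{Gcris} J.~Garnek. The crystalline cohomology of covers with a cyclic $p$-Sylow subgroup. arXiv:2606.10181, 2026.

\bibitem{GK} J.~Garnek and A.~Kontogeorgis. The de Rham cohomology of covers with cyclic $p$-Sylow subgroup. arXiv:2504.01499, 2025.

\bibitem{HP} A.~Hogadi and S.~Pisolkar. Remark on equicharacteristic analogue of Hesselholt's conjecture on cohomology of Witt vectors. arXiv:1210.3997, 2012.

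\bibitem{Illusie} L.~Illusie. Complexe de de Rham--Witt et cohomologie cristalline. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 12:501--661, 1979.

\bibitem{Katz} N.~M. Katz. Local-to-global extensions of representations of fundamental groups. \emph{Ann. Inst. Fourier}, 36(4):69--106, 1986.

\bibitem{Nakajima} S.~Nakajima. Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for Hasse--Witt invariants. \emph{Math. Z.}, 190:559--566, 1985.

\bibitem{Serre} J.-P. Serre. \emph{Local fields}. Graduate Texts in Mathematics 67. Springer, 1979.

\bibitem{TW} B.~Torrecillas and T.~Weigel. Lattices and cohomological Mackey functors for finite cyclic $p$-groups. \emph{Adv. Math.}, 244:533--569, 2013.

\end{thebibliography}

\end{document}
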